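\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\dbw}{\operatorname{db}_w}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\title{Cyclic Cochains and the Rigidity of Periodic Cyclic Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yashinski's theorem that the periodic cyclic cohomology of a Banach algebra of finite weak bidimension is unchanged by small smooth deformations. On Connes' cyclic complex, the derivative of the differential factors through the Hochschild complex. The latter is contractible in high degrees, so a linear differential equation in a Banach space identifies the cyclic complexes of nearby algebras in those degrees.
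\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper, we give an elementary proof of a rigidity theorem for periodic cyclic cohomology. A Banach algebra $A$ has \emph{finite weak bidimension} if, for some $n \geq 0$, we have $H^{n+1}(A,M^*) = 0$ for every Banach $A$-bimodule $M$. The least such $n$ is written $\dbw A$. Yashinski proved in \cite[\S 8]{Y1}, see also \cite{Y2}, that if $\{A_t\}_{t \in J}$ is a smooth deformation of such an algebra $A = A_0$, then
\[ HP^\bullet(A_t) \cong HP^\bullet(A_0) \qquad \text{for all $t$ near $0$.} \]

His proof, which is the only earlier one we know, starts from Getzler's Gauss-Manin connection \cite{Getzler}. He uses the Cartan homotopy formula to define the connection on the periodic complex of the algebra of sections over $C^\infty(J)$. The fibers of that complex are not Banach spaces, so the connection cannot be integrated directly. He therefore transfers it to a truncated complex by a retraction of Khalkhali \cite{Khalkhali}. To do so in a family, he uses flat and injective resolutions to split certain Hochschild complexes, and a perturbation argument to show that the retraction exists over a smaller interval and that the truncated complex consists of free modules. There are other algebraic constructions of the connection \cite{GS, PVV, Tsygan}, but they concern only the first of these steps.

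We work instead with Connes' cyclic cochains. These form Banach spaces $C^k_\lambda$ that do not depend on $t$, so there is nothing to transfer. Let $b_t$ be the Hochschild differential of $A_t$, and let $\iota_t$ be the cup product with the derivative of the multiplication. Directly from the definitions,
\[ \dot b_t = B\iota_t \qquad \text{on cyclic cochains.} \]
If $h_t$ contracts the Hochschild complex of $A_t$ in high degrees, it follows that the bounded operator $F_t = Bh_t\iota_t$ satisfies
\[ \dot b_t = F_tb_t - b_tF_t. \]
So the flow of the equation $\dot\phi = F_t\phi$ conjugates $b_0$ to $b_t$. To find $h_t$, we choose a single cochain for $A_0$ and use it unchanged for $A_t$. It gives a contraction up to an error that is small in all degrees at once, and a geometric series removes the error.

The proof needs no resolutions, no modules over $C^\infty(J)$, and no construction of the Gauss-Manin connection. Besides the basic definitions and identities of cyclic cohomology, it quotes only the existence and uniqueness theorem for linear differential equations. It applies to deformations of class $C^1$, gives topological isomorphisms, and works as long as the multiplication stays in a ball whose radius depends only on $A_0$.

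Several ingredients are borrowed. The contraction at $t=0$ is Khalkhali's \cite{Khalkhali}, built from the universal cocycle of Cuntz and Quillen \cite{CQ}, and both are used in \cite{Y1}. The identity $\dot b_t = B\iota_t$ is what remains on cyclic cochains of the Cartan homotopy formula of Rinehart, Goodwillie and Getzler \cite{Rinehart, Goodwillie, Getzler}. Correcting a homotopy by a geometric series and trivializing a deformation by a differential equation are standard devices, see \cite{Crainic} and \cite[\S\S 5--6]{Y1}. Our contribution is the operator $Bh_t\iota_t$ on Connes' complex, together with the degree-independent estimate that produces $h_t$.

The paper is organized as follows. In \S 2, we fix conventions and prove two standard lemmas. We construct $h_t$ in \S 3 and integrate $F_t$ in \S 4. In \S 5, we deduce the theorem and check that our isomorphisms are the parallel translations of the Gauss-Manin connection.

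\section{Preliminaries}

\subsection{Banach algebras and deformations}

A Banach algebra is a complex Banach space with a bounded associative product, which need not have a unit or norm at most $1$. The actions on a Banach bimodule are likewise only required to be bounded. We write $A_+ = A \oplus \C e$ for the unitization, with norm $\norm{a + ze} = \norm{a} + |z|$, and we let $e$ act as the identity on all bimodules. The dual $M^*$ of a bimodule $M$ has the actions
\[ \langle a\xi, x\rangle = \langle \xi, xa \rangle, \qquad \langle \xi a, x \rangle = \langle \xi, ax \rangle. \]

Let $X$ be a Banach space and $J$ an open interval containing $0$. A \emph{$C^1$ deformation} is a family of Banach algebras $A_t = (X,m_t)$, $t \in J$, such that $t \mapsto m_t$ is continuously differentiable for the norm of bilinear maps. A dot denotes the derivative in $t$. The deformation is \emph{smooth} in the sense of \cite{Y1} if $(x,y) \mapsto (t \mapsto m_t(x,y))$ is a continuous bilinear map into $C^\infty(J,X)$. In that case, each derivative of $m_t(x,y)$ is bounded on compact intervals by a constant times $\norm{x}\norm{y}$. By Taylor's formula, $t \mapsto m_t$ is then infinitely differentiable in norm. In particular, smooth deformations are $C^1$.

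\subsection{Hochschild cochains}

Let $C^p(A,M)$ be the Banach space of bounded $p$-linear maps $A^p \to M$, with $C^0(A,M) = M$. The groups $H^\bullet(A,M)$ are the cohomology of the differential
\begin{align*}
\delta\psi(a_1, \ldots, a_{p+1}) &= a_1\psi(a_2, \ldots, a_{p+1}) + \sum_{j=1}^p (-1)^j \psi(a_1, \ldots, a_ja_{j+1}, \ldots, a_{p+1})\\
&\qquad + (-1)^{p+1}\psi(a_1, \ldots, a_p)a_{p+1}.
\end{align*}
For $k \geq 1$, let $C^k$ be the Banach space of bounded multilinear forms on $A_+ \times A^k$, and let $C^0 = A^*$. Define $b: C^k \to C^{k+1}$ by
\begin{equation} \label{Eq-b}
\begin{split}
bf(a_0, \ldots, a_{k+1}) &= \sum_{j=0}^k (-1)^j f(a_0, \ldots, a_ja_{j+1}, \ldots, a_{k+1})\\
&\qquad + (-1)^{k+1} f(a_{k+1}a_0, a_1, \ldots, a_k).
\end{split}
\end{equation}
In positive degrees, $(C^\bullet,b)$ is the complex $(C^\bullet(A,A_+^*),\delta)$.

Given $\psi \in C^p(A,M^*)$ and $g \in C^l(A,M)$ with $k = p+l \geq 1$, their \emph{cup product} $\psi \cup g \in C^k$ is
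\[ (\psi \cup g)(a_0, \ldots, a_k) = \langle a_0\psi(a_1, \ldots, a_p),\, g(a_{p+1}, \ldots, a_k) \rangle. \]

\begin{lemma} \label{Lemma-Leibniz}
We have $b(\psi \cup g) = \delta\psi \cup g + (-1)^p\, \psi \cup \delta g$.
\end{lemma}

\begin{proof}
Put $f = \psi \cup g$ in \eqref{Eq-b}, and let $x = g(a_{p+2}, \ldots, a_{k+1})$. The terms with $0 \leq j \leq p$ add up to
\[ \langle a_0\,\delta\psi(a_1, \ldots, a_{p+1}), x \rangle + (-1)^p \langle a_0\psi(a_1, \ldots, a_p), a_{p+1}x \rangle. \]
This is $\delta\psi \cup g$ plus the first term of $(-1)^p\psi \cup \delta g$. The terms with $p < j \leq k$ are the middle terms of $(-1)^p\psi \cup \delta g$. The final term of \eqref{Eq-b} is its last term, because $\langle a_{k+1}\xi, y\rangle = \langle \xi, ya_{k+1}\rangle$.
\end{proof}

\subsection{Cyclic cohomology}

General references are \cite{Connes} and \cite[Chapter 2]{Loday}. Let $V_w$ be the space of bounded $w$-linear forms on $A$, with $V_0 = 0$. On $V_w$, put
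\[ \lambda x(a_1, \ldots, a_w) = (-1)^{w-1}x(a_w, a_1, \ldots, a_{w-1}), \qquad N = 1 + \lambda + \ldots + \lambda^{w-1}. \]
Restricting a cochain to $a_0 \in A$ and to $a_0 = e$ gives $C^k = V_{k+1} \oplus V_k$. The space $C^k_\lambda$ of \emph{cyclic cochains} consists of the $\lambda$-invariant elements of the first summand. In particular, cyclic cochains vanish when $a_0 = e$. Connes' operator $B: C^{k+1} \to C^k_\lambda$ is given for $a_0 \in A$ by
\begin{equation} \label{Eq-B}
Bf(a_0, \ldots, a_k) = \sum_{j=0}^k (-1)^{jk} f(e, a_j, \ldots, a_k, a_0, \ldots, a_{j-1}).
\end{equation}
It vanishes on cyclic cochains, and $b^2 = B^2 = bB + Bb = 0$. The spaces $C^k$ and $C^k_\lambda$ and the operator $B$ do not depend on the product of $A$.

The cyclic cochains form a subcomplex of $(C^\bullet,b)$, with cohomology $HC^\bullet(A)$. The \emph{periodic cyclic cohomology} $HP^\bullet(A)$ is the cohomology of the $\Z/2$-graded locally convex direct sum $C^{\per} = \bigoplus_{k \geq 0} C^k$ with differential $D = b+B$. We read its degree modulo $2$. All cohomology groups carry the quotient topology, which need not be Hausdorff.

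\begin{definition}
Let $r \geq 2$. A \emph{contraction in degrees $\geq r$} for $A$ is a sequence of bounded operators $h: C^k \to C^{k-1}$, $k \geq r$, such that $bh + hb = 1$ on $C^k$ for all $k \geq r$.
\end{definition}

Apart from the topology, the next lemma is a familiar consequence of Connes' long exact sequence. We include the usual diagram chase, since it also gives continuity.

\begin{lemma} \label{Lemma-Stable}
If $A$ has a contraction $h$ in degrees $\geq r$, then for $k \geq r$ the inclusion $C^k_\lambda \subset C^{\per}$ induces a topological isomorphism $HC^k(A) \to HP^k(A)$.
\end{lemma}

\begin{proof}
Call $V_w \oplus V_w \subset C^{w-1} \oplus C^w$ the part of $C^{\per}$ of \emph{weight} $w$. By \eqref{Eq-b} and \eqref{Eq-B}, $D$ is the sum of an operator that raises weight by one and the weight-preserving operator $\partial(x,y) = (Ny, (1-\lambda)x)$. Choose a polynomial $P$ with $(1-\lambda)P(\lambda) = 1 - N/w$, and put $\kappa(x,y) = (P(\lambda)y, x/w)$. Then $\partial\kappa + \kappa\partial = 1$.

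Let $l$ be $k$ or $k-1$, and let $\theta \in C^{\per}$ have the parity of $l$ and satisfy $D\theta \in C^{l+1}_\lambda$. Thus $D\theta$ has degree $l+1$ and weight $l+2$. We move $\theta$ into $C^l_\lambda$ by subtracting coboundaries. If the component $\theta_j$ of highest degree has $j > l$, then $b\theta_j = 0$, so subtracting $Dh\theta_j$ lowers the highest degree. We may therefore assume that $\theta$ lies in degrees $\leq l$. If its component $\theta^{(w)}$ of lowest weight has $w \leq l$, then $\partial\theta^{(w)} = 0$, so subtracting $D\kappa\theta^{(w)}$ raises the lowest weight. This keeps $\theta$ in degrees $\leq l$, because $\kappa\theta^{(w)}$ has degree at most $l$ and parity opposite to $l$. In the end $\theta \in V_{l+1} \subset C^l$ and $\partial\theta = 0$, which means that $\theta$ is cyclic.

Performing these subtractions for $j = \ldots, l+4, l+2$ and then for $w = 1, \ldots, l$ defines a linear operator $R$ on all cochains of the parity of $l$. It is bounded on each summand $C^j$, hence continuous. For $l = k-1$, we find that a cyclic $k$-cochain of the form $D\theta$ equals $bR\theta$ with $R\theta$ cyclic, so $HC^k(A) \to HP^k(A)$ is injective. For $l = k$, the operator $R$ sends each periodic cocycle to a cohomologous cyclic cocycle, so it induces a continuous inverse.
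\end{proof}

\section{Contractions of the Hochschild complex}

\subsection{The universal cocycle}

Fix $q \geq 1$. The space $M = C^q$ is the dual of the bimodule $\Omega^qA = A_+ \widehat\otimes A^{\widehat\otimes q}$ of noncommutative $q$-forms \cite{Connes, CQ}. So it is a Banach bimodule, with actions
\begin{equation} \label{Eq-Actions}
\begin{aligned}
(ga)(a_0, \ldots, a_q) &= g(aa_0, a_1, \ldots, a_q),\\
(a_{q+1}g)(a_0, \ldots, a_q) &= (-1)^q\sum_{j=0}^q (-1)^j g(a_0, \ldots, a_ja_{j+1}, \ldots, a_{q+1}).
\end{aligned}
\end{equation}
Define $u \in C^q(A,M^*)$ by
\[ \langle u(a_1, \ldots, a_q), g \rangle = g(e, a_1, \ldots, a_q). \]
For $k > q$, regrouping the variables of $f \in C^k$ gives a cochain $\widehat f \in C^{k-q}(A,M)$ of the same norm,
\[ \widehat f(a_{q+1}, \ldots, a_k)(a_0, \ldots, a_q) = f(a_0, \ldots, a_k). \]
Neither $u$ nor $\widehat f$ involves the product of $A$.

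\begin{lemma} \label{Lemma-Universal}
We have $u \cup \widehat f = f$, $\ \delta u = 0$, and $\delta\widehat f = (-1)^q\, \widehat{bf}$.
\end{lemma}

\begin{proof}
The first line of \eqref{Eq-Actions} gives $\langle a_0u(a_1, \ldots, a_q), g\rangle = g(a_0, \ldots, a_q)$, which proves the first identity. It also shows that the first $q+1$ terms of $\langle \delta u(a_1, \ldots, a_{q+1}), g \rangle$ form the sum in the second line of \eqref{Eq-Actions} with $a_0 = e$. They therefore cancel the last term, which is $(-1)^{q+1}(a_{q+1}g)(e, a_1, \ldots, a_q)$. Finally, the first term of $\delta\widehat f$ is $(-1)^q$ times the sum of the terms $0 \leq j \leq q$ of \eqref{Eq-b}. Its other terms are, in order, $(-1)^q$ times the remaining terms of \eqref{Eq-b}.
\end{proof}

\subsection{Contractions in a deformation}

Given a deformation, a subscript $t$ indicates that an operation is formed with the product $m_t$.

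\begin{proposition} \label{Proposition-Contraction}
Let $A$ be a Banach algebra with $\dbw A = n < \infty$. There is an $\varepsilon > 0$ with the following property. If $\{A_t\}_{t \in J}$ is a $C^1$ deformation with $A_0 = A$ and $\norm{m_t - m_0} < \varepsilon$ on $J$, then each $A_t$ has a contraction $h_t$ in degrees $\geq n+2$, and $t \mapsto h_t$ is norm continuous in each degree. If the deformation is smooth, then so is $t \mapsto h_t$.
\end{proposition}

\begin{proof}
Take $q = n+1$. Since $H^{n+1}(A,M^*) = 0$, there is a $\psi \in C^n(A,M^*)$ with $\delta_0\psi = u$. Using this same $\psi$ for all $t$, define
\[ \alpha_t: C^k \to C^{k-1}, \qquad \alpha_t f = \psi \cup_t \widehat f, \qquad k \geq n+2, \]
and put $T_t = b_t\alpha_t + \alpha_tb_t$. Lemmas \ref{Lemma-Leibniz} and \ref{Lemma-Universal}, applied to $A_t$, give $b_t\alpha_tf = \delta_t\psi \cup_t \widehat f - \alpha_tb_tf$ and $f = u \cup_t \widehat f$. Hence
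\[ T_tf - f = (\delta_t\psi - \delta_0\psi) \cup_t \widehat f. \]
When written out using \eqref{Eq-Actions}, $\delta_t\psi$ has $1 + n + (n+2)$ terms, each containing one product. The cup product contains only one more, namely the multiplication by $a_0$ in $(A_t)_+$. Therefore
\[ \norm{T_t - 1} \leq (2n+3)\,\norm{\psi}\,\norm{m_t - m_0}\,\max(1, \norm{m_t}) \qquad \text{on } C^k. \]
The right side does not depend on $k$. Choose $\varepsilon$ so that it is less than $1$ whenever $\norm{m_t - m_0} < \varepsilon$. Then $T_t$ is invertible on $C^k$ for every $k \geq n+2$. Since $b_tT_t = b_t\alpha_tb_t = T_tb_t$, the operators $h_t = \alpha_tT_t^{-1}$ satisfy
\[ b_th_t + h_tb_t = (b_t\alpha_t + \alpha_tb_t)T_t^{-1} = 1. \]
The claims about $t \mapsto h_t$ hold because $b_t$ and $\alpha_t$ are continuous affine functions of $m_t$ and inversion of operators is smooth.
\end{proof}

\section{Parallel translation of cyclic cochains}

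\subsection{The derivative of the differential}

Let $\{A_t\}_{t \in J}$ be any $C^1$ deformation. Define $\iota_t: C^k \to C^{k+2}$ by
\[ \iota_tf(a_0, \ldots, a_{k+2}) = f(a_0\,\dot m_t(a_1,a_2), a_3, \ldots, a_{k+2}), \]
where the product is taken in $(A_t)_+$. This operator is norm continuous in $t$.

\begin{lemma} \label{Lemma-Derivative}
For $k \geq 1$, we have $b_t\iota_t = \iota_tb_t$ on $C^k$, and $\dot b_t = B\iota_t$ on $C^k_\lambda$.
\end{lemma}

\begin{proof}
Differentiating the associative law gives $\delta_t\dot m_t = 0$. View $\dot m_t$ as taking values in the bimodule $(A_t)_+^{**} \supset A_t$, and $f \in C^k$ as an element of $C^k(A_t, (A_t)_+^*)$. Then $\iota_tf = \dot m_t \cup_t f$, so the first identity follows from Lemma \ref{Lemma-Leibniz}.

Let $\phi \in C^k_\lambda$ and $a_0, \ldots, a_{k+1} \in X$, with indices read modulo $k+2$. Since $\phi$ is cyclic, we can rotate the product into the first position in each term of \eqref{Eq-b}:
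\[ b_t\phi(a_0, \ldots, a_{k+1}) = \sum_{j=0}^{k+1} (-1)^{j(k+1)} \phi(m_t(a_j,a_{j+1}), a_{j+2}, \ldots, a_{j+k+1}). \]
Differentiating gives
\[ \dot b_t\phi(a_0, \ldots, a_{k+1}) = \sum_{j=0}^{k+1} (-1)^{j(k+1)} \iota_t\phi(e, a_j, \ldots, a_{j+k+1}) = B\iota_t\phi(a_0, \ldots, a_{k+1}). \]
Both $\dot b_t\phi$ and $B\iota_t\phi$ are cyclic, so both vanish when $a_0 = e$.
\end{proof}

\subsection{Integration}

We use the existence and uniqueness theorem for linear differential equations in the following form. If $\{F_t\}_{t \in J}$ is a norm continuous family of bounded operators on a Banach space, then $\dot x_t = F_tx_t$ has a unique solution on $J$ for each initial value $x_0$. It is given by $x_t = U_tx_0$, where $U_t$ is a bounded invertible operator.

\begin{proposition} \label{Proposition-Translation}
Let $\{A_t\}_{t \in J}$ be a $C^1$ deformation with contractions $h_t$ in degrees $\geq r$ that are norm continuous in $t$ in each degree. Then there are bounded invertible operators $U_t$ on $C^k_\lambda$, $k \geq r$, such that $b_tU_t = U_tb_0$. They induce topological isomorphisms $HC^k(A_0) \to HC^k(A_t)$ for all $k > r$ and $t \in J$.
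\end{proposition}

\begin{proof}
For $k \geq r$, let $F_t = Bh_t\iota_t$ be the composition
\[ C^k_\lambda \xrightarrow{\ \iota_t\ } C^{k+2} \xrightarrow{\ h_t\ } C^{k+1} \xrightarrow{\ B\ } C^k_\lambda. \]
By Lemma \ref{Lemma-Derivative} and the identity $b_tB = -Bb_t$,
\[ F_tb_t - b_tF_t = B(h_tb_t + b_th_t)\iota_t = B\iota_t = \dot b_t. \]
Let $U_t$ be the solution operator of $\dot\phi_t = F_t\phi_t$ in each degree. If $\phi_t$ is a solution in degree $k$, then
\[ \frac{d}{dt}(b_t\phi_t) = (\dot b_t + b_tF_t)\phi_t = F_t(b_t\phi_t), \]
so $b_t\phi_t$ is a solution in degree $k+1$. By uniqueness, $b_tU_t = U_tb_0$.
\end{proof}

\section{Rigidity of periodic cyclic cohomology}

\subsection{The rigidity theorem}

\begin{theorem}[Yashinski] \label{Theorem-Main}
Let $A$ be a Banach algebra with $\dbw A < \infty$, and let $\{A_t\}_{t \in J}$ be a smooth, or merely $C^1$, deformation with $A_0 = A$. Then there is an open interval $J' \subseteq J$ containing $0$ such that
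\[ HP^\bullet(A_t) \cong HP^\bullet(A_0), \qquad \forall t \in J', \]
as $\Z/2$-graded topological vector spaces.
\end{theorem}

\begin{proof}
Let $n = \dbw A$, and let $J' \subseteq J$ be any open interval containing $0$ on which $\norm{m_t - m_0} < \varepsilon$, with $\varepsilon$ as in Proposition \ref{Proposition-Contraction}. That proposition provides a continuous family of contractions in degrees $\geq n+2$. For $t \in J'$ and $k > n+2$, Lemma \ref{Lemma-Stable} and Proposition \ref{Proposition-Translation} give topological isomorphisms
\[ HP^k(A_0) \cong HC^k(A_0) \cong HC^k(A_t) \cong HP^k(A_t). \]
Take one even and one odd value of $k$.
\end{proof}

\subsection{Comparison with the Gauss-Manin connection}

The proof of the theorem is complete. In \cite{Y1}, the isomorphisms come from integrating the Gauss-Manin connection, and we close by recovering this too.

Suppose the deformation is smooth, and keep $J'$ and $k > n+2$ as above. By a \emph{family} we mean a smooth map from $J'$ to a finite sum of the spaces $C^j$. Write $\theta \sim \theta'$ if $\theta_t - \theta'_t = (b_t+B)\eta_t$ for some family $\eta$. Getzler's connection \cite{Getzler}, with the conventions of \cite[\S 7]{Y1}, is an operator on families that commutes with $b_t + B$ and has the form
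\[ (\nabla^{GM}\theta)_t = \dot\theta_t + \iota_t\theta_t + \theta_t \circ S_t. \]
Here $S_t$ is an operator on chains that sends elementary tensors to sums of tensors beginning with $e$. So the last term vanishes when $\theta_t$ is cyclic.

\begin{corollary}
Let $\theta$ be a family of periodic cocycles with the parity of $k$. Then $\nabla^{GM}\theta \sim 0$ if and only if $\theta \sim (U_t\phi_0)_{t \in J'}$ for some cyclic $k$-cocycle $\phi_0$ of $A_0$. Thus $\nabla^{GM}$ can be integrated over $J'$ on periodic cyclic cohomology, and its parallel translations are the isomorphisms of Theorem \ref{Theorem-Main}.
\end{corollary}

\begin{proof}
If $\phi$ is a family of cyclic $k$-cocycles, then $b_t\iota_t\phi_t = 0$, so $\iota_t\phi_t = b_th_t\iota_t\phi_t$. Hence
\[ (\nabla^{GM}\phi)_t = \dot\phi_t - F_t\phi_t + (b_t+B)h_t\iota_t\phi_t. \]
This shows that $\nabla^{GM}\phi \sim 0$ when $\phi_t = U_t\phi_0$.

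Conversely, suppose $\nabla^{GM}\theta \sim 0$. The operators $R$ in the proof of Lemma \ref{Lemma-Stable} are built from $b_t$, $B$, $h_t$ and $\kappa$, so they act on families. Applying them twice, we find a family $\phi \sim \theta$ of cyclic $k$-cocycles and then a family $\eta$ in $C^{k-1}_\lambda$ with $\dot\phi_t - F_t\phi_t = b_t\eta_t$. Variation of constants and the relation $b_tU_t = U_tb_0$ give
\[ \phi_t = U_t\phi_0 + b_tU_t\int_0^t U_s^{-1}\eta_s\, ds. \]
So $\theta \sim (U_t\phi_0)_{t \in J'}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Connes}
A. Connes, \emph{Non-commutative differential geometry}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{62} (1985), 41--144.

\bibitem{Crainic}
M. Crainic, \emph{On the perturbation lemma, and deformations}, arXiv:math/0403266.

\bibitem{CQ}
J. Cuntz and D. Quillen, \emph{Algebra extensions and nonsingularity}, J. Amer. Math. Soc. \textbf{8} (1995), 251--289.

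\bibitem{Getzler}
E. Getzler, \emph{Cartan homotopy formulas and the Gauss-Manin connection in cyclic homology}, Quantum deformations of algebras and their representations, Israel Math. Conf. Proc., vol. 7, Bar-Ilan Univ., Ramat Gan, 1993, 65--78.

\bibitem{GS}
V. Ginzburg and T. Schedler, \emph{Free products, cyclic homology, and the Gauss-Manin connection}, with an appendix by B. Tsygan, arXiv:0803.3655.

\bibitem{Goodwillie}
T. G. Goodwillie, \emph{Cyclic homology, derivations, and the free loopspace}, Topology \textbf{24} (1985), 187--215.

\bibitem{Khalkhali}
M. Khalkhali, \emph{Algebraic connections, universal bimodules and entire cyclic cohomology}, Comm. Math. Phys. \textbf{161} (1994), 433--446.

\bibitem{Loday}
J.-L. Loday, \emph{Cyclic homology}, 2nd ed., Grundlehren Math. Wiss., vol. 301, Springer, Berlin, 1998.

\bibitem{PVV}
A. Petrov, D. Vaintrob and V. Vologodsky, \emph{The Gauss-Manin connection on the periodic cyclic homology}, arXiv:1711.02802.

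\bibitem{Rinehart}
G. S. Rinehart, \emph{Differential forms on general commutative algebras}, Trans. Amer. Math. Soc. \textbf{108} (1963), 195--222.

\bibitem{Tsygan}
B. Tsygan, \emph{On the Gauss-Manin connection in cyclic homology}, Methods Funct. Anal. Topology \textbf{13} (2007), 83--94.

\bibitem{Y1}
A. Yashinski, \emph{Smooth deformations and the Gauss-Manin connection}, arXiv:1410.0715.

\bibitem{Y2}
A. Yashinski, \emph{The Gauss-Manin connection for the cyclic homology of smooth deformations, and noncommutative tori}, J. Noncommut. Geom. \textbf{11} (2017), 581--639.

\end{thebibliography}

\end{document}
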